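\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cS}{\mathcal{S}}

\title[Sets defining few ordinary solids]{A short proof of the structure theorem for sets defining few ordinary solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=17pt

\begin{abstract}
Let $\cS$ be a spanning set of $n$ points of real projective four-space, with at most three in any plane, and suppose that fewer than $Kn^3$ solids contain exactly four of them. Ball and Jimenez proved that, if $K=o(n^{1/7})$, there are five linearly independent quadrics passing through all but $O(K)$ of the points. We give a short proof from Euler's formula and B\'ezout's theorem. It uses no structure theorem in lower dimension and no machine computation, and it is valid for $K$ up to a constant multiple of $n^{1/2}$.
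\end{abstract}

\maketitle

\section{Introduction}

Green and Tao \cite{GT2013} showed that a large planar set with few ordinary lines lies mostly on a cubic curve. Starting from their intermediate structure theorem \cite[Proposition 5.3]{GT2013}, Ball \cite{Ball2018} obtained an analogue for ordinary planes in three dimensions, in which the intersection of two quadrics takes the place of the cubic.

Throughout, $\cS$ is a set of $n\geqslant 200$ points of ${\mathbb P}^4({\mathbb R})$ such that any four of them span a {\em solid}, that is, a hyperplane, and no solid contains them all. A solid is {\em ordinary} if it contains exactly four points of $\cS$. Suppose there are fewer than $Kn^3$ ordinary solids. The main theorem of Ball and Jimenez \cite[Theorem 12]{BJ} says that, for $K=o(n^{1/7})$ and $n$ large, either a solid contains all but at most $6K$ points of $\cS$, or five linearly independent quadrics contain all but $O(K)$ of them. Their proof applies Ball's theorem to projections of $\cS$. Lin and Swanepoel \cite{LS2020} later gave a finer description, in every dimension at least four, for $K$ up to a constant multiple of $n^{1/8}$. They also argue by projection, using their own three-dimensional theorem \cite{LS3}. Both proofs therefore rest on a structure theorem in space, which rests on a structure theorem in the plane.

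Here we work directly in four dimensions. We show that a typical solid spanned by $\cS$ determines an irreducible quintic curve lying on five quadrics. Irreducibility comes cheaply, since lines and conics hold at most three points of $\cS$ and a quintic has room for only one component of higher degree. Two such curves share at most ten points, and a short average then shows that one curve, or one solid, contains nearly all of $\cS$. The result is Theorem~\ref{full}, which contains the theorem of Ball and Jimenez and allows $K\leqslant c\sqrt n$.

Several ingredients are borrowed. The use of Euler's formula is due to Melchior \cite{Melchior}. The plan of following a dual line through a regular part of the arrangement is that of Green and Tao, and was taken to three and four dimensions in the weak structure theorems of \cite{Ball2018} and \cite{BJ}. The eight associated points theorem was brought to this subject in \cite{Ball2018}. Bounding a space of quadrics by restricting it to a hyperplane is classical, and is used in \cite{Glynn} and \cite[Section 5]{BJ}. Section~\ref{quadrics} replaces the computer calculation in \cite[Lemma 6]{BJ} by explicit equations. Its continuous counterpart, for webs of hyperplanes, goes back to Sauer and Bartsch; see Makhul and Swanepoel \cite[Sections 2 and 3]{MS}, who also obtain a curve in that setting. Finally, an argument related to our last step, comparing irreducible cubics which meet in at most nine points, appears in \cite[Section 11]{CT} for planar sets with boundedly many points on a line.

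All implied constants are absolute. We use B\'ezout's theorem over ${\mathbb C}$ in the following form, see \cite[Section I.7]{Hartshorne}. If an irreducible projective variety of dimension $r\geqslant 1$ and degree $e$ is not contained in a hypersurface of degree $f$, then their intersection is non-empty, and its components have dimension $r-1$ and degrees summing to at most $ef$. A curve of degree $e$ which meets a hyperplane transversally does so in exactly $e$ points. Applying the first statement repeatedly, an intersection of five quadrics has at most $32$ irreducible components.

\section{The graph of spanned solids}

We use the graph $\Gamma$ of \cite{BJ}. Its {\em vertices} are the solids spanned by points of $\cS$, regarded as points of the dual space. The {\em points of a vertex} are the points of $\cS$ which it contains. For a triple $T\subset\cS$, the solids containing $T$ form a line $T^*$ of the dual space, and each point of $\cS\setminus T$ belongs to exactly one vertex on $T^*$. These vertices cut $T^*$ into arcs, which are the {\em edges} of $\Gamma$. Thus adjacent vertices share exactly three points, and a vertex with $h$ points has degree $2\binom h3$.

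For a pair $P\subset\cS$, the solids containing $P$ form a plane $P^*$. The $n-2$ lines $T^*$ with $T\supset P$ are distinct and not concurrent, so they cut $P^*$ into polygons, which we call {\em faces}.

A vertex is {\em good} if it has exactly five points and every face of which it is a corner is a triangle. It is {\em $r$-good} if every vertex at distance at most $r$ from it in $\Gamma$ is good. The first lemma is a version of \cite[Lemmas 4 and 5]{BJ}.

\begin{lemma}\label{euler}
Let $N$ be the number of ordinary solids, and let $D_r$ be the sum of the degrees of the vertices which are not $r$-good. Then $D_r\leqslant 504\cdot 21^rN$.
\end{lemma}

\begin{proof}
In a plane $P^*$, let $v_h$ be the number of vertices on exactly $h$ of the lines and $f_h$ the number of faces with $h$ sides. The number of edges is $\sum hv_h=\frac12\sum hf_h$, so Euler's formula for the projective plane gives
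$$
v_2=3+\sum_{h\geqslant4}(h-3)(v_h+f_h),\qquad\text{whence}\qquad \sum_{h\geqslant 4}h(v_h+f_h)\leqslant 4v_2 .
$$
The sum of $v_2$ over all $P$ is $6N$. Hence the sum of $\sum_{h\neq3}hv_h$ over all $P$ is at most $36N$. A vertex with $h\neq5$ points contributes $\binom h2(h-2)$ to this sum, which is $\frac32$ times its degree, so these vertices have total degree at most $24N$. The non-triangular faces have at most $24N$ corners in all, and a vertex with five points has degree $20$. Therefore $D_0\leqslant 24N+480N$.

A vertex which is $r$-good but not $(r+1)$-good has degree $20$ and has a neighbour which is not $r$-good. There are at most $D_r$ such vertices, so $D_{r+1}\leqslant 21D_r$.
\end{proof}

From now on $i,j,k,l,m$ stand for $1,2,3,4,5$ in an arbitrary order.

\begin{lemma}\label{star}
Let $H$ be a $1$-good vertex with points $p_1,\ldots,p_5$. There are ten distinct points $p_1^\pm,\ldots,p_5^\pm$ of $\cS\setminus H$ such that the neighbours of $H$ are twenty vertices $H_{ij}$, the points of $H_{ij}$ being
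$$
p_i^+,\ p_j^-,\ p_k,\ p_l,\ p_m .
$$
Moreover, $H_{ij}$ is adjacent to $H_{ik}$ and to $H_{kj}$.
\end{lemma}

\begin{proof}
Choose representative vectors with $p_1+\cdots+p_5=0$, and a vector $o$ outside $H$. Each $x\in\cS\setminus H$ has a representative $o+\sum x_ap_a$, where $(x_1,\ldots,x_5)$ is determined up to adding a common constant. Give a solid not through $o$ the coordinates $(\lambda_1,\ldots,\lambda_5)$, where $\sum\lambda_a=0$, if it is the kernel of the linear form taking the value $-1$ at $o$ and $\lambda_a$ at $p_a$. This is an affine chart of the dual space with origin $H$. The solid contains $p_a$ when $\lambda_a=0$, and contains $x$ when $\sum\lambda_ax_a=1$.

Writing $e_1,\ldots,e_5$ for the standard basis, the line $\{p_k,p_l,p_m\}^*$ is given by $\lambda=\tau(e_i-e_j)$, and its solid through $x$ has $1/\tau=x_i-x_j$. Let $H_{ij}$ be the first vertex met on leaving $H$ in the direction $e_i-e_j$. Its points outside $H$ form the set $M_{ij}$ of those $x\in\cS\setminus H$ which maximise $x_i-x_j$. Since $H_{ij}$ is good, $|M_{ij}|=2$.

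In the plane $\{p_l,p_m\}^*$, the six edges at $H$ have directions, in cyclic order,
$$
e_i-e_j,\quad e_i-e_k,\quad e_j-e_k,\quad e_j-e_i,\quad e_k-e_i,\quad e_k-e_j.
$$
The faces between them are triangles, so $H_{ij}$ is adjacent to $H_{ik}$ and to $H_{kj}$. With each of these it shares three points, of which only $p_l$ and $p_m$ lie in $H$. Hence
\begin{equation}\label{one}
|M_{ij}\cap M_{ik}|=|M_{ij}\cap M_{kj}|=1.
\end{equation}
Four distinct two-element sets which meet pairwise have a common element. So there is a point $p_i^+$ common to the four sets $M_{ij}$ with $i$ fixed, and a point $p_j^-$ common to the four with $j$ fixed.

Suppose that $p_i^+=p_j^-=x$. Let $y$ be the other element of $M_{ij}$ and put $z_a=x_a-y_a$. Then $z_i=z_j$, while $x\in M_{ik}\cap M_{kj}$ gives $z_i\geqslant z_k\geqslant z_j$ for each remaining index $k$. So all the $z_a$ are equal and $x=y$, a contradiction. Thus $M_{ij}=\{p_i^+,p_j^-\}$, and \eqref{one} shows that $p_i^+\neq p_k^+$ and $p_j^-\neq p_k^-$. Finally, if $p_i^+=p_i^-$ then this point both maximises and minimises $x_i-x_j$, so $M_{ij}=\cS\setminus H$ and $n=7$, which is excluded.
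\end{proof}

We call $p_a$ the {\em parent} of $p_a^+$ and $p_a^-$ at $H$. The neighbours of $H$ are thus obtained by choosing two of the ten points, with different parents and opposite signs, and exchanging them for their parents.

\begin{lemma}\label{second}
If $H$ is $2$-good then $p_i^+,p_j^+,p_k^-,p_l^-,p_m$ are precisely the points of a vertex.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{star} at $G=H_{ik}$, whose points are $p_i^+,p_j,p_k^-,p_l,p_m$. We know three of its neighbours.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
neighbour of $G$ & points entering & points leaving\\
\hline
$H_{jk}$ & $p_j^+,\ p_i$ & $p_j,\ p_i^+$\\
$H$ & $p_i,\ p_k$ & $p_i^+,\ p_k^-$\\
$H_{il}$ & $p_k,\ p_l^-$ & $p_k^-,\ p_l$\\
\hline
\end{tabular}
\end{center}
By the first two rows, the parent of $p_i$ at $G$ is $p_i^+$, so that of $p_j^+$ is $p_j$. By the last two rows, the parent of $p_l^-$ at $G$ is likewise $p_l$. The signs at $G$ alternate along $p_j^+,p_i,p_k,p_l^-$, so the first and last are opposite. Exchanging these two points for their parents gives the required vertex.
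\end{proof}

\section{Five quadrics through fifteen points}\label{quadrics}

In this section $H$ is a $2$-good vertex, labelled as in Lemma~\ref{star}. Let $L$ and $L_{ij}$ be linear forms defining $H$ and $H_{ij}$. Each of them vanishes at just five points of $\cS$. Let $W_H$ be the space of real quadratic forms vanishing at the fifteen points $p_a,p_a^+,p_a^-$, that is, at the points of $H$ and of its neighbours.

A quadratic form is a {\em cone at $p$} if it is induced by a form on ${\mathbb R}^5/\langle p\rangle$. The next lemma is the eight associated points theorem for the projection from $p_m$.

\begin{lemma}\label{eight}
Let $Q$ be a cone at $p_m$ vanishing at $p_1,\ldots,p_5$. If $Q$ vanishes at three of $p_i^+,p_j^+,p_k^-,p_l^-$ then it vanishes at the fourth.
\end{lemma}

\begin{proof}
Projecting from $p_m$, the solid $H$ becomes a plane containing $p_i,p_j,p_k,p_l$, no three of them collinear. The conics through these four points form a pencil, spanned by the line pairs $L_{ik}L_{jl}$ and $L_{il}L_{jk}$. Hence
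$$
Q=\alpha L_{ik}L_{jl}+\beta L_{il}L_{jk}+LL'
$$
for some scalars $\alpha,\beta$ and a linear form $L'$ vanishing at $p_m$. At each of $p_i^+,p_j^+,p_k^-,p_l^-$ the first two terms vanish and $L$ does not. So $L'$ vanishes at four of the five points in Lemma~\ref{second}, and therefore at the fifth.
\end{proof}

\begin{lemma}\label{binomial}
There is a $\gamma\neq0$, depending on the indices, such that $L_{ik}L_{jl}-\gamma L_{il}L_{jk}\in W_H$.
\end{lemma}

\begin{proof}
Scale the entries of the matrix
$$
\begin{pmatrix} L_{ik}&L_{il}&L_{im}\\ L_{jk}&L_{jl}&L_{jm}\end{pmatrix}
$$
so that each takes the value $1$ at $p_i^-$, and let $Q_{kl},Q_{km},Q_{lm}$ be its $2\times2$ minors. The minor $Q_{kl}=L_{ik}L_{jl}-L_{il}L_{jk}$ is a cone at $p_m$, and by construction it vanishes at $p_1,\ldots,p_5$ and at $p_i^+,p_j^+,p_k^-,p_l^-,p_i^-$. Applying Lemma~\ref{eight} in turn to
$$
\{p_j^+,p_k^+,p_i^-,p_l^-\},\qquad \{p_j^+,p_l^+,p_i^-,p_k^-\},\qquad \{p_i^+,p_k^+,p_j^-,p_l^-\},
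$$
we find that it also vanishes at $p_k^+$, $p_l^+$ and $p_j^-$. So $Q_{kl}$ vanishes at the thirteen points other than $p_m^\pm$.

By the same argument, $Q_{km}$ and $Q_{lm}$ vanish at $p_m^+$. The last column of the matrix is non-zero at $p_m^+$, so there the other two columns are multiples of it. Hence $Q_{kl}(p_m^+)=0$.

We have shown that a form $L_{ik}L_{jl}-\gamma L_{il}L_{jk}$ vanishes at the thirteen points for exactly one $\gamma$, that this $\gamma$ is non-zero, and that the form then vanishes at $p_m^+$. Lemmas~\ref{star}--\ref{eight} remain true if the labels $+$ and $-$ are exchanged, and with them $L_{ab}$ and $L_{ba}$. Doing this, and exchanging $(i,j)$ with $(k,l)$, changes neither the two products nor the thirteen points. So the same form vanishes at $p_m^-$.
\end{proof}

Let $U_H$ be the space of quadratic forms on the solid $H$ which vanish at its five points. Take coordinates $Y_1,\ldots,Y_4$ on $H$ in which these points, in any chosen order, are the four coordinate points and $(1:1:1:1)$. Then
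\begin{equation}\label{frame}
U_H=\Big\{\sum_{a<b}c_{ab}Y_aY_b\ \Big|\ \sum_{a<b}c_{ab}=0\Big\},
\end{equation}
which has dimension five.

\begin{lemma}\label{five}
Restriction to $H$ is an isomorphism from $W_H$ to $U_H$, so $\dim W_H=5$. If $G$ is a $2$-good neighbour of $H$ then $W_G=W_H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{binomial}, $W_H$ contains six forms $L_{45}L_{ab}-\gamma_{ab}L_{4b}L_{a5}$ with $\gamma_{ab}\neq0$, where $a,b\in\{1,2,3\}$ are distinct. Restrict them to $H_{45}$, with coordinates in which $p_1,p_2,p_3,p_4^+$ are the coordinate points and $p_5^-=(1:1:1:1)$. Up to non-zero factors they become $Y_b(Y_a-Y_4)$. The span of these forms contains $Y_4(Y_1-Y_2)$ and $Y_4(Y_1-Y_3)$, and has dimension three modulo $Y_4$. Hence $\dim W_H\geqslant5$.

Let $W\supseteq W_H$ be the space of quadratic forms vanishing at the ten points
$$
p_1,\ldots,p_5,\ p_i^+,\ p_j^+,\ p_k^-,\ p_l^-,\ p_m^-.
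$$
An element of $W$ which vanishes on $H$ is a product $LL'$, where $L'$ vanishes at the last five points. By Lemma~\ref{second} these five do not lie in a solid, so $L'=0$. Thus $W$ embeds in $U_H$, which gives $W=W_H$ and the first statement.

If $G=H_{ik}$, then each of the ten points belongs to one of its neighbours $H$, $H_{jk}$, $H_{il}$, $H_{im}$. So $W_G\subseteq W=W_H$, and both have dimension five.
\end{proof}

\section{The quintic curve on the five quadrics}

We say that a vertex is {\em rather good} if it is $100$-good.

\begin{lemma}\label{curve}
Let $H$ be a rather good vertex and let $V_H\subset{\mathbb P}^4({\mathbb C})$ be the common zero set of $W_H$. Then $V_H$ contains exactly one irreducible curve $C_H$ of degree at least three. This curve has degree five, contains the five points of $H$, and lies in no solid.
\end{lemma}

\begin{proof}
Let $G$ be a vertex at distance at most $97$ from $H$. By Lemma~\ref{five}, $W_G=W_H$, so $V_H\cap G$ is the zero set of $U_G$. By \eqref{frame}, it is given by the equality of all six products $Y_aY_b$. If their common value is zero then only one coordinate is non-zero, and otherwise all the coordinates are equal. Hence $V_H\cap G$ consists of the five points of $G$, and so $\dim V_H\leqslant1$.

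At $(0:0:0:1)$, which may be any of the five points, the forms $Y_b(Y_a-Y_4)\in U_G$ have linear parts $-Y_1,-Y_2,-Y_3$. So no non-zero tangent vector of $V_H$ at this point lies along $G$, and every curve in $V_H$ meets $G$ transversally. Let $C$ be the union, possibly empty, of the irreducible curves of degree at least three in $V_H$. By B\'ezout's theorem,
\begin{equation}\label{degree}
|C\cap G|=\deg C.
\end{equation}

The other components of $V_H$ are points, lines and conics. There are at most $32$ of them and each lies in a plane, so at most $96$ points of $\cS$ lie in $V_H\setminus C$.

Now walk $97$ steps from $H$ along the line $T^*$, where $T=\{p_k,p_l,p_m\}$. The vertices reached are good. They are distinct, since otherwise they would exhaust the vertices on $T^*$ and give $n\leqslant 3+2\cdot97$. Their points outside $T$ form $97$ disjoint pairs in $V_H$, so for one of these vertices $G$ the pair lies on $C$. By \eqref{degree},
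$$
|C\cap H|=|C\cap G|=|C\cap T|+2,
$$
and therefore $p_i,p_j\in C$. The indices were arbitrary, so $C$ contains all five points of $H$ and $\deg C=5$. As each component of $C$ has degree at least three, there is only one. Finally, $C$ contains points spanning $H$ and is not contained in $H$, so it lies in no solid.
\end{proof}

A {\em block} is either a solid spanned by points of $\cS$, or a curve $C_H$ with $H$ rather good.

\begin{lemma}\label{ten}
Two distinct blocks share at most ten points of $\cS$.
\end{lemma}

\begin{proof}
Two solids share at most three points of $\cS$, and a solid meets a curve $C_H$ in at most five points. If $C_G\neq C_H$ then $C_G\not\subseteq V_H$ by Lemma~\ref{curve}. So some quadric contains $C_H$ but not $C_G$, and it meets $C_G$ in at most ten points.
\end{proof}

\section{The structure theorem}

For a triple $T\subset\cS$, let $w(T)$ be the number of vertices on $T^*$ which are not rather good. The following lemma plays the part of a weak structure theorem.

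\begin{lemma}\label{cover}
For every triple $T$, the set $\cS$ is covered by at most $\max(2w(T),1)$ blocks, each of which contains $T$. If $w(T)=0$ then $\cS$ lies on a curve $C_H$.
\end{lemma}

\begin{proof}
Every point of $\cS$ belongs to a vertex on $T^*$. Take as blocks the $w(T)$ vertices which are not rather good. The remaining vertices fall into at most $\max(w(T),1)$ runs of consecutive vertices. By Lemma~\ref{five}, $W_H$ is constant along a run, and hence so is $C_H$. By Lemma~\ref{curve}, this curve contains the points of every vertex of the run, and in particular it contains $T$.
\end{proof}

\begin{theorem}[Structure theorem]\label{full}
There is an absolute constant $c>0$ with the following property. Let $\cS$ be a set of $n\geqslant200$ points of ${\mathbb P}^4({\mathbb R})$, not contained in a solid, any four of which span a solid. If $\cS$ has fewer than $Kn^3$ ordinary solids, where $0<K\leqslant c\sqrt n$, then either
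\begin{enumerate}
\item[(i)] some solid misses fewer than $6K+1$ points of $\cS$, or
\item[(ii)] some irreducible curve of degree five, lying in no solid, misses only $O(K)$ points of $\cS$.
\end{enumerate}
In both cases there are five linearly independent real quadrics whose intersection misses only $O(K)$ points of $\cS$.
\end{theorem}

\begin{proof}
If $w(T)=0$ for some $T$ then we are done, by Lemmas~\ref{cover} and \ref{five}, so assume otherwise. Let $\mu$ be the mean of $2w(T)$ over all triples. The sum of $2w(T)$ is $D_{100}$, so $\mu=O(K)$ by Lemma~\ref{euler}. Choose $c$ small enough that $\mu\leqslant\sqrt n/50$.

Let $B$ be a block containing the greatest number $t$ of points of $\cS$, and put $s=n-t$. By Lemma~\ref{cover}, $n\leqslant 2w(T)\,t$ for every $T$, so
$$
n\leqslant\mu t.
$$
If $T\not\subset B$ then $B$ is not among the blocks which Lemma~\ref{cover} provides for $T$, so $t\leqslant 10\cdot 2w(T)$ by Lemma~\ref{ten}. The proportion of triples not contained in $B$ is at least $s/n$, and averaging gives
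$$
st\leqslant10\mu n.
$$
Together these inequalities give $s\leqslant10\mu^2\leqslant n/250$. Hence $t\geqslant n/2$, and the second inequality now gives
$$
s\leqslant20\mu=O(K).
$$

If $B$ is a curve $C_H$ then (ii) holds, and a basis of $W_H$ provides the five quadrics. If $B$ is a solid, with equation $L=0$ in coordinates $X_1,\ldots,X_5$, then we take the quadrics $LX_1,\ldots,LX_5$.

It remains only to obtain the constant in (i) when $B$ is a solid, for which we count as in \cite{BJ}. A point $x\in\cS\setminus B$ and a triple of $\cS\cap B$ span a solid, which is ordinary unless it contains a second point $y\in\cS\setminus B$. For given $x$ and $y$, each pair of $\cS\cap B$ lies in at most one such triple, since together with $x$ and $y$ it determines the solid. As $s\geqslant1$, we have
$$
Kn^3>s\left(\binom t3-\frac{s-1}3\binom t2\right)=\frac s6\,t(t-1)(t-s-1)\geqslant\frac{sn^3}6\Big(1-\frac{6s}n\Big).
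$$
Therefore $s<6K+6s^2/n\leqslant 6K+2400\mu^2/n<6K+1$.
\end{proof}

\section{Comments}

If $K=o(n^{1/7})$ then $K\leqslant c\sqrt n$ for large $n$. The last sentence of Theorem~\ref{full} then shows that the second alternative of \cite[Theorem 12]{BJ} always holds, which proves that theorem as stated. In our finer division into cases, the bound in (i) cannot be lowered to exactly $6K$. Indeed, a set with just one point outside a solid has $\binom{n-1}3$ ordinary solids, which permits $K<\frac16$.

Theorem~\ref{full} does not describe how $\cS$ is distributed on the curve. For $K$ up to a constant multiple of $n^{1/8}$, Lin and Swanepoel \cite{LS2020} show that it is close to a coset of a subgroup.

Ball and Jimenez conjecture in \cite[Section 7]{BJ} that the conclusion about quadrics holds whenever $K=o(n)$. We have not proved this. None of the lemmas above restricts $K$, but once $K$ is much larger than $\sqrt n$ the two inequalities $n\leqslant\mu t$ and $st\leqslant10\mu n$ no longer exclude the possibility that every block has only $O(K)$ points.

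\end{document}
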